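\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[Proposition]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\conv}{\mathrm{conv}}

\numberwithin{equation}{section}

\begin{document}

\title[Rank selection in affine semigroups]
{Rank selection in affine semigroups, \\ and the Koszul threshold for lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that selecting sufficiently distant ranks in an interval of a
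multigraded affine semigroup leaves a poset that is Cohen-Macaulay, over a field
and homotopically. The required distance is read off from the squarefree divisor
complexes. This solves a problem of Bj\"orner and Welker.

As an application we determine the exact dilation factor that makes all lattice
polytopes of dimension $d\geq 3$ Koszul. It is $d-1$, and for normal polytopes it
is $\lceil (d+1)/2\rceil$. The first bound extends to Minkowski sums, and both
extend to weighted Segre products.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By work of Peeva, Reiner and Sturmfels \cite{PRS}, an affine semigroup ring is
Koszul exactly when the intervals of the semigroup are Cohen-Macaulay posets.
Bj\"orner and Welker \cite{BW} used this to study constructions that {\em
preserve} the two properties. Ring theory also knows constructions that {\em
create} the Koszul property: high Veronese subrings and high diagonals of an
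arbitrary standard graded or bigraded algebra are Koszul \cite{Ba,ERT,CHTV}.
Problem (3) of \cite{BW} asks for a combinatorial explanation of this, and for a
homotopical version.

We give both, with explicit bounds. For the semigroups of lattice polytopes the
bounds are best possible, and they improve on those known for the rings. The main
results follow. Terminology is reviewed in Section \ref{tools}.

\medskip
\noindent{\sf Rank selection:}
Let $\Lambda$ be an affine semigroup with a {\em grading}, that is, an additive
map $\deg=(\deg_1,\ldots,\deg_r):\Lambda\to\NN^r$ that vanishes only at $0$. Write
$\mu\leq\la$ if $\la-\mu\in\Lambda$. Let $\A$ be the finite set of elements whose
degree is one of the unit vectors $e_1,\ldots,e_r$. We do not assume that $\A$
generates $\Lambda$. The {\em squarefree divisor complex} of $\la\in\Lambda$ is
$$D_\la=\Big\{F\subseteq\A \;\Big|\; \sum_{a\in F}a\leq\la\Big\}.$$
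Call a vector $c=(c_1,\ldots,c_r)$ of positive integers {\em admissible} if for
all $q\geq1$ and all $\la\in\Lambda$
$$\deg_i\la>q\,c_i \text{ for some } i
\quad\Longrightarrow\quad D_\la \text{ is $(q-2)$-connected.}$$
Call it {\em admissible over the field $k$} if the same holds with ``acyclic over
$k$'' in place of ``connected''.

For a sequence $s=(s_0,\ldots,s_n)$ in $\NN^r$ with $s_0=0$ and $s_n=\deg\la$ put
$$(0,\la)_s=\{\mu\in\Lambda \mid \mu\leq\la,\ \deg\mu\in\{s_1,\ldots,s_{n-1}\}\}.$$
We say that $s$ {\em has gaps at least $c$} if $s_j-s_{j-1}\geq c$ componentwise
for $1\leq j\leq n$.

\begin{Theorem}\label{main}
If $c$ is admissible and $s$ has gaps at least $c$, then $(0,\la)_s$ is
homotopically Cohen-Macaulay of length $n-2$. If $c$ is only admissible over $k$,
then $(0,\la)_s$ is Cohen-Macaulay over $k$, of the same length.
\end{Theorem}

The interval $(0,\la)$ itself need not even be pure. Call an $\NN$-graded
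semigroup {\em homotopically Cohen-Macaulay} if it is generated in degree one and
all its open intervals are homotopically Cohen-Macaulay. Its semigroup ring is
then Koszul over every field. For $\gamma\in\NN^r$ with positive entries, the {\em
diagonal} $\Lambda_\gamma$ is the $\NN$-graded semigroup whose elements of degree
$n$ are the $\la\in\Lambda$ with $\deg\la=n\gamma$.

\begin{Corollary}\label{diagonal}
Suppose that $\A$ generates $\Lambda$. Then there is an integer $\rho\geq1$ such that
$\Lambda_\gamma$ is homotopically Cohen-Macaulay for all
$\gamma\geq(\rho,\ldots,\rho)$.
\end{Corollary}

\medskip
\noindent{\sf Lattice polytopes:}
For a lattice polytope $P\subseteq\RR^d$ let
$$\Lambda(P)=\{(n,x)\in\NN\times\ZZ^d \mid x\in nP\},$$
graded by $n$. We call $P$ {\em normal} if $\Lambda(P)$ is generated in degree
one, and {\em Koszul} if moreover $k[\Lambda(P)]$ is a Koszul ring.

The dilation $cP$ is normal for $c\geq d-1$ \cite{EW,BGT}, and Bruns, Gubeladze
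and Trung \cite[Thm. 1.3.3]{BGT} proved that it is Koszul for $c\geq d$. For the
remaining value $c=d-1$, Ogata \cite{Og} showed that the relations are quadratic
when $d\geq3$. We prove the Koszul property in this case, in homotopical form and
for several polytopes at once.

\begin{Theorem}\label{polytopes}
Let $P_1,\ldots,P_r\subseteq\RR^d$ be lattice polytopes, where $d\geq3$, and let
$c_1,\ldots,c_r\geq d-1$ be integers. Then $\Lambda(c_1P_1+\cdots+c_rP_r)$ is
homotopically Cohen-Macaulay. In particular, $(d-1)P$ is Koszul over every field,
for every lattice polytope $P$ of dimension $d\geq3$.
\end{Theorem}

For an individual polytope more can be said. Let $\delta(P)\leq\dim P$ be the
degree of its $h^*$-polynomial. Let $\nu(P)\geq0$ be the least integer such that
$$nP\cap\ZZ^d=(P\cap\ZZ^d)+((n-1)P\cap\ZZ^d)\qquad\text{for all } n>\nu(P).$$
Then $\nu(P)\leq\delta(P)$, and $\nu(P)=0$ if $P$ is normal. Hering \cite{He}
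showed that $cP$ is Koszul for $c\geq\delta(P)$. The next result lowers this by a
factor of up to two.

\begin{Theorem}\label{half}
If $c$ is an integer with $c\geq\nu(P)$ and $2c>\delta(P)$, then $\Lambda(cP)$ is
homotopically Cohen-Macaulay. In particular this holds if $P$ is normal of
dimension $d$ and $c\geq(d+1)/2$.
\end{Theorem}

For normal $P$ the Koszul property in this range also follows from the
half-regularity bound of Eisenbud, Reeves and Totaro \cite{ERT}. Their proof
changes coordinates generically, so it gives no information on homotopy types.
Neither $d-1$ nor $(d+1)/2$ can be lowered, see Examples \ref{ex1} and \ref{ex2}.

\medskip
\noindent{\sf Weighted Segre products:}
Let $\Gamma$ be an $\NN$-graded affine semigroup generated in degree one, and let
$g:\Gamma\to\NN^r$ be additive. As in \cite{BW}, put
$$\Lambda\circ_g\Gamma=\{(\la,\gamma)\in\Lambda\times\Gamma\mid \deg\la=g(\gamma)\},$$
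graded by the degree of $\gamma$. In \cite{BW} both factors are assumed to be
Koszul. For large weights the assumption on the first factor can be dropped.

\begin{Corollary}\label{segre}
Let $c$ be admissible for $\Lambda$, and suppose that $g(\gamma)\geq c$ for all
$\gamma\in\Gamma$ of degree one. If $\Gamma$ is homotopically Cohen-Macaulay, then
so is $\Lambda\circ_g\Gamma$. If $k[\Gamma]$ is Koszul, then so is
$k[\Lambda\circ_g\Gamma]$.
\end{Corollary}

This applies to $\Lambda=\Lambda(P)$ with $c$ as in Theorem \ref{polytopes} or
Theorem \ref{half}.

Our results concern dilations. They do not settle the conjectures that certain
undilated polytopes, such as smooth polytopes, are Koszul. We comment on this in
Section \ref{problems}.

\section{Tools from poset topology}\label{tools}

Apart from semigroups, all posets are finite, and we identify a poset with its
order complex. A space is {\em $m$-connected} if it is nonempty and its homotopy
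groups vanish in dimensions at most $m$. Thus $(-1)$-connected means nonempty. By
convention every space is $(-2)$-connected, including the empty space
$\{\emptyset\}$. A space is {\em $m$-acyclic over $k$} if its reduced homology with
coefficients in $k$ vanishes in dimensions at most $m$.

We use three standard facts, see \cite{Bj}. Each remains true with ``acyclic over
$k$'' in place of ``connected''.

\begin{itemize}
\item[(T1)] For $m,m'\geq-2$, the join of an $m$-connected and an $m'$-connected
complex is $(m+m'+2)$-connected.
\item[(T2)] Let $K'$ arise from $K$ by attaching a cone over an $(m-1)$-connected
subcomplex. If $K$ is $m$-connected, then so is $K'$. If $K'$ is
$(m-1)$-connected, then so is $K$.
\item[(T3)] If $f:X\to X$ is a poset map with $f\leq\mathrm{id}$, or with
$f\geq\mathrm{id}$, then $X$ and $f(X)$ are homotopy equivalent, and hence have the
same connectivity.
\end{itemize}

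Let $\widehat X$ be the poset $X$ with new bottom and top elements. A pure poset
$X$ is {\em homotopically Cohen-Macaulay} if every open interval $(x,y)$ of
$\widehat X$ is $(\ell-3)$-connected, where $\ell$ is the difference of the ranks of
$y$ and $x$. It is {\em Cohen-Macaulay over $k$} if these intervals are
$(\ell-3)$-acyclic over $k$.

In a semigroup every interval is a translate of a lower interval. This gives the
following criterion, where the statement about rings is that of \cite{PRS}.

\begin{Proposition}\label{criterion}
An $\NN$-graded semigroup $\Gamma$ is homotopically Cohen-Macaulay if and only if
$(0,\gamma)$ is $(\deg\gamma-3)$-connected for all $\gamma\neq0$. The ring
$k[\Gamma]$ is generated in degree one and Koszul if and only if $(0,\gamma)$ is
$(\deg\gamma-3)$-acyclic over $k$ for all $\gamma\neq0$.
\end{Proposition}

Note that either condition makes $(0,\gamma)$ nonempty for $\deg\gamma\geq2$. This
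forces generation in degree one, and hence purity.

Our second tool is a form of Quillen's fiber theorem \cite{Q,BWW}. We include the
short proof, since both of its conclusions are needed.

\begin{Proposition}\label{fiber}
Let $f:X\to Y$ be a poset map. Suppose that the join
$f^{-1}(Y_{\leq y})*Y_{>y}$ is $(m-1)$-connected for all $y\in Y$.
\begin{itemize}
\item[(a)] If $X$ is $m$-connected, then so is $Y$.
\item[(b)] If $Y$ is $(m-1)$-connected, then so is $X$.
\end{itemize}
The same holds for acyclicity over $k$.
\end{Proposition}

\begin{proof}
Order the disjoint union $Z=X\sqcup Y$ by keeping the two orders and setting $x<y$
when $f(x)\leq y$. By (T3), $Z$ is homotopy equivalent to $Y$. Build $Z$ from $X$
by adding the elements of $Y$ one at a time, larger elements first. Adding $y$
attaches a cone over $f^{-1}(Y_{\leq y})*Y_{>y}$. Now apply (T2).
\end{proof}

The third tool is the Segre product. Rank selection preserves the homotopical
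Cohen-Macaulay property \cite[Thm. 11.13]{Bj}. By the main theorem of Bj\"orner and
Welker \cite{BW}, if $X$ and $Y$ are homotopically Cohen-Macaulay posets of equal
length, then so is the subposet of $X\times Y$ consisting of the pairs of equal
rank. We need the following consequence. Write $\A=\A_1\sqcup\cdots\sqcup\A_r$,
where $\A_i$ consists of the elements of degree $e_i$, and grade the free
semigroup $\NN^\A$ accordingly.

\begin{Proposition}\label{free}
Let $0=s_0,s_1,\ldots,s_j\in\NN^r$ increase strictly in every coordinate, and let
$m\in\NN^\A$ satisfy $\deg m\geq s_j$. Then the poset
$$\{m'\in\NN^\A \mid m'\leq m,\ \deg m'\in\{s_1,\ldots,s_j\}\}$$
is $(j-2)$-connected.
\end{Proposition}

\begin{proof}
We may assume $j\geq1$. Let $m_i\in\NN^{\A_i}$ be the restriction of $m$. The
interval $[0,m_i]$ is a product of chains, so it is shellable and therefore
homotopically Cohen-Macaulay. Select in it the ranks given by the $i$-th
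coordinates of $s_1,\ldots,s_j$. The poset in question is the iterated Segre
product of these $r$ rank selections. Hence it is homotopically Cohen-Macaulay of
length $j-1$.
\end{proof}

\section{Proofs and comments}\label{proofs}

We first prove Theorem \ref{main} and Corollary \ref{segre}, and then show how to
find admissible vectors.

Let $\pi:\NN^\A\to\Lambda$ be the map $m\mapsto\sum_a m_a\,a$. It preserves
degrees. For $\la\in\Lambda$ and a sequence $s$ as in Section \ref{intro}, define
\begin{align*}
M_\la&=\{m\in\NN^\A\mid m\neq0,\ \pi(m)\leq\la\},\\
M_{\la,s}&=\{m\in M_\la\mid \deg m\in\{s_1,\ldots,s_{n-1}\}\},
\end{align*}
ordered componentwise. We will carry connectivity along the two maps
$$M_\la\;\hookleftarrow\;M_{\la,s}\;\stackrel{\pi}{\longrightarrow}\;(0,\la)_s .$$
Write $\one_F\in\NN^\A$ for the indicator vector of $F\subseteq\A$. Applying (T3) to
$m\mapsto\one_{\supp(m)}$ gives the first of the relations
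\begin{equation}\label{upper}
M_\la\simeq D_\la,\qquad (M_\la)_{>m}\cong M_{\la-\pi(m)} ,
\end{equation}
and translation by $m$ gives the second.

\begin{Lemma}\label{lift}
If $c$ is admissible and $s=(s_0,\ldots,s_n)$ has gaps at least $c$, then
$M_{\la,s}$ is $(n-3)$-connected.
\end{Lemma}

\begin{proof}
We may assume $n\geq2$. We apply Proposition \ref{fiber} to the inclusion
$f:M_{\la,s}\to M_\la$. Given $m\in M_\la$, let $j$ be the largest index in
$\{0,\ldots,n-1\}$ with $s_j\leq\deg m$. By Proposition \ref{free} the fiber
$f^{-1}((M_\la)_{\leq m})$ is $(j-2)$-connected.

We claim that $(M_\la)_{>m}$ is $(n-j-3)$-connected. For $j=n-1$ this says nothing.
For $j\leq n-2$ there is a coordinate $i$ in which $\deg m$ is smaller than
$s_{j+1}$. Then
$$\deg_i(\la-\pi(m))>(s_n-s_{j+1})_i\geq(n-j-1)\,c_i ,$$
and the claim follows from \eqref{upper} and admissibility.

By (T1), all joins in Proposition \ref{fiber} are $(n-3)$-connected. Since
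$\deg_1\la>(n-1)c_1$, the poset $M_\la\simeq D_\la$ is $(n-3)$-connected as well.
Part (b) of the proposition finishes the proof.
\end{proof}

\noindent{\sf Proof of Theorem \ref{main}.}
We show by induction on $n$ that $Y=(0,\la)_s$ is $(n-3)$-connected. For $n=1$
there is nothing to show. Let $n\geq2$, and consider $\pi:M_{\la,s}\to Y$.

Let $\mu\in Y$ have degree $s_j$, and put $s'=(s_0,\ldots,s_j)$. The fiber
$\pi^{-1}(Y_{\leq\mu})$ consists of $M_{\mu,s'}$ together with the elements $m$
such that $\pi(m)=\mu$. By Lemma \ref{lift}, $M_{\mu,s'}$ is $(j-3)$-connected.
Each of the additional elements is maximal in the fiber, and by Proposition
\ref{free} the elements strictly below it form a $(j-3)$-connected poset. So the
fiber is $(j-3)$-connected, by (T2).

Translation by $\mu$ identifies $Y_{>\mu}$ with $(0,\la-\mu)_{s''}$, where
$s''=(0,s_{j+1}-s_j,\ldots,s_n-s_j)$. By induction this poset is
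$(n-j-3)$-connected. Hence the join $\pi^{-1}(Y_{\leq\mu})*Y_{>\mu}$ is
$(n-4)$-connected. As $M_{\la,s}$ is $(n-3)$-connected, Proposition \ref{fiber}(a)
shows that $Y$ is $(n-3)$-connected.

Now identify $\widehat Y$ with $Y\cup\{0,\la\}$. Let $\mu<\mu'$ be elements of
$\widehat Y$, of degrees $s_j$ and $s_l$. The interval $(\mu,\mu')$ of $\widehat Y$
is a translate of a poset of the kind just treated, so it is $(l-j-3)$-connected.
In particular it is nonempty if $l-j\geq2$. Thus $Y$ is pure of length $n-2$, and
it is homotopically Cohen-Macaulay.

For the second statement, replace ``connected'' by ``acyclic over $k$'' here and in
Lemma \ref{lift}. \hfill$\Box$

\medskip

The next argument follows the proof of \cite[Theorem 1]{BW}, with Theorem
\ref{main} taking over the role of the classical rank selection theorem. Let
$\F(X)$ denote the poset of nonempty chains of $X$. It is homeomorphic to $X$.

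\medskip
\noindent{\sf Proof of Corollary \ref{segre}.}
Let $(\la,\gamma)\in\Lambda\circ_g\Gamma$ have degree $n\geq2$. Projection to the
second coordinate induces a poset map
$$f:\F\big((0,(\la,\gamma))\big)\longrightarrow Y=\F\big((0,\gamma)\big).$$
Let $y=(\gamma_1<\cdots<\gamma_l)\in Y$. The sequence
$s=(0,g(\gamma_1),\ldots,g(\gamma_l),g(\gamma))$ has gaps at least $c$, and
$f^{-1}(Y_{\leq y})\cong\F((0,\la)_s)$. By Theorem \ref{main} this fiber is
$(l-2)$-connected.

The poset $Y_{>y}$ is homeomorphic to the join of the $l+1$ open intervals into
which $y$ cuts $(0,\gamma)$. If $\Gamma$ is homotopically Cohen-Macaulay, then
$Y_{>y}$ is $(n-l-3)$-connected by (T1), and $Y$ is $(n-3)$-connected. Proposition
\ref{fiber}(b) shows that $(0,(\la,\gamma))$ is $(n-3)$-connected. If $k[\Gamma]$ is
Koszul, the same reasoning shows that it is $(n-3)$-acyclic over $k$. Now use
Proposition \ref{criterion}. \hfill$\Box$

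\bigskip

We turn to the divisor complexes. Write $|\la|=\sum_i\deg_i\la$. Suppose that
$\Lambda=B+\pi(\NN^\A)$ for a finite set $B\subseteq\Lambda$. We say that a pair
$u=(b,m)\in B\times\NN^\A$ {\em represents} $b+\pi(m)$, and we put
$|u|=|b+\pi(m)|$. The semigroup $\NN^\A$ acts on pairs by addition in the second
coordinate. A set of pairs is {\em closed} if it contains $u$ whenever it contains
some $u+m$.

Fix a total order $\prec$ on pairs such that $u\prec u'$ implies $u+m\prec u'+m$.
Each element of $\Lambda$ has finitely many representatives, and we call the least
one {\em standard}. The set $\St$ of standard pairs is closed. A {\em filtration of
degree at most $\rho$} is a partition
$$\St=C_1\sqcup\cdots\sqcup C_t,\qquad C_l=u_l+\NN^{F_l},\quad F_l\subseteq\A,\quad
|u_l|\leq\rho,$$
such that $C_1\cup\cdots\cup C_l$ is closed for every $l$.

In algebraic terms this is a prime filtration of an initial module. The following
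lemma is a topological form of the fact that such a filtration bounds the
regularity.

\begin{Lemma}\label{cells}
If there is a filtration of degree at most $\rho$, then $D_\la$ is
$(|\la|-\rho-2)$-connected whenever $|\la|>\rho$.
\end{Lemma}

\begin{proof}
For $F\in D_\la$ let $v(F)$ be the standard representative of $\la-\pi(\one_F)$.
Put $w(F)=v(F)+\one_F$, and define $l(F)$ by $v(F)\in C_{l(F)}$. Give $F$ the label
$(w(F),l(F))$. Order the labels totally, first by $\prec$ in the entry $w$ and then
by {\em decreasing} $l$.

Let $F'\subseteq F$. The pair $v(F)+\one_{F\setminus F'}$ represents
$\la-\pi(\one_{F'})$, so $w(F')\preceq w(F)$. If equality holds, then
$v(F')=v(F)+\one_{F\setminus F'}$, and closedness gives $l(F)\leq l(F')$. Thus the
label of $F'$ is at most that of $F$. Adding the faces in the order of their labels
therefore builds $D_\la$ through a sequence of subcomplexes.

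Fix a label $(w,l)$ that occurs. A set $F\subseteq\A$ is a face with this label if
and only if $w-\one_F\in C_l$. Write $w=u_l+z$ with $z\in\NN^\A$, and put
$$H=\supp(z),\qquad G=H\setminus F_l .$$
Since the label occurs, $z$ takes the value $1$ on $G$. So the faces with label
$(w,l)$ are exactly the sets $F$ with $G\subseteq F\subseteq H$. If $G=H$, then
$z=\one_G$, and hence
\begin{equation}\label{size}
|G|=|\la|-|u_l|\geq|\la|-\rho>0 .
\end{equation}

We have $G=\emptyset$ for the first label and for no other. In that case
$H\neq\emptyset$ by \eqref{size}, so the construction starts with a nonempty
simplex. A later step with $G\neq H$ attaches the simplex $H$ along the union of
its faces not containing $G$. That union is a cone with apex any element of
$H\setminus G$, so the homotopy type does not change. A step with $G=H$ attaches
one cell, of dimension at least $|\la|-\rho-1$ by \eqref{size}. The lemma follows.
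\end{proof}

\noindent{\sf Proof of Corollary \ref{diagonal}.}
Take $B=\{0\}$, and let $\prec$ be a lexicographic order. A filtration is found in
the usual way. Choose $u\in\St$ such that the monomial ideal
$\{m\mid u+m\notin\St\}$ is maximal. This ideal is then prime, so the elements of
$\St$ above $u$ form a set $u+\NN^F$. Removing this set leaves a closed set, and we
repeat. The process stops by Dickson's lemma. The removed sets, listed in reverse
order, form a filtration.

Let $\rho\geq1$ bound its degree. If $\deg_i\la>q\rho$ with $q\geq1$, then
$|\la|-\rho\geq(q-1)\rho+1\geq q$. By Lemma \ref{cells} the vector
$(\rho,\ldots,\rho)$ is admissible. The lower intervals of $\Lambda_\gamma$ are the
posets $(0,\la)_s$ with $s=(0,\gamma,\ldots,n\gamma)$, so Theorem \ref{main} and
Proposition \ref{criterion} apply. \hfill$\Box$

\medskip

Admissibility over $k$ has a simple algebraic meaning. Let $S$ be the polynomial
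ring with variables indexed by $\A$. The Koszul complex gives
$$\Tor_p^S(k[\Lambda],k)_\la\cong\widetilde H_{p-1}(D_\la;k),$$
see \cite{BH}. For $r=1$, then, $c$ is admissible over $k$ if and only if
$\Tor_p^S(k[\Lambda],k)$ lies in degrees at most $(p+1)c$ for all $p\geq0$.
Conditions on the shifts of a finite resolution also drive the algebraic arguments
of \cite{ERT,CHTV}, and the version of Theorem \ref{main} over $k$ should be seen as
their combinatorial counterpart. For the applications below it is essential to
allow $k[\Lambda]$ to be a non-cyclic $S$-module.

\section{Lattice polytopes and their semigroup rings}\label{rings}

We now compute admissible vectors for lattice polytopes. The decomposition used in
the next proof is the classical one behind the nonnegativity of $h^*$-vectors
\cite{St,BM}.

\begin{Lemma}\label{ehrhart}
Let $P$ be a lattice polytope, and let $\la\in\Lambda(P)$ have degree
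$n>\delta(P)$. Then $D_\la$ is $(n-\delta(P)-2)$-connected.
\end{Lemma}

\begin{proof}
Here $\A$ is the set of lattice points of $P$, placed in degree one. Choose generic
heights $(\omega_a)_{a\in\A}$, and let $\Delta$ be the regular triangulation of $P$
that they induce. Every point of the cone over $P$ has a unique expression
$\sum t_a\,a$ with $t\geq0$ and $\supp(t)\in\Delta$. Among all nonnegative
expressions for that point, this one is the unique minimizer of $\sum t_a\omega_a$.

Let $B\subseteq\Lambda(P)$ consist of the points $b$ whose expression has all
coefficients less than $1$. Let $\sigma(b)\in\Delta$ be the support of this
expression, and let $\omega(b)$ be its value of $\sum t_a\omega_a$. Splitting
coefficients into fractional and integer parts shows that every element of
$\Lambda(P)$ has exactly one representative $(b,m)$ with
$\sigma(b)\cup\supp(m)\in\Delta$. Order the pairs $(b,m)$ by the weight
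$\omega(b)+\sum m_a\omega_a$. Break ties by a fixed order on $B$, and then
lexicographically. By the minimizing property,
$$\St=\{(b,m)\mid \sigma(b)\cup\supp(m)\in\Delta\}.$$

Regular triangulations are shellable, and so are the stars of their faces
\cite[Lecture 8]{Z}. For $b\in B$ take a shelling $F_1,F_2,\ldots$ of the facets of
$\Delta$ that contain $\sigma(b)$. Let $R_l$ be the least face of $F_l$ that is not
contained in an earlier facet. The standard pairs with first entry $b$ are then
partitioned into the sets
$$(b,\one_{R_l})+\NN^{F_l},$$
and the initial unions of these sets are closed. Listing the partitions for the
various $b$ one after another gives a filtration of $\St$.

Each part $u+\NN^F$ has $|F|=\dim P+1$, so it contributes
$x^{|u|}/(1-x)^{\dim P+1}$ to the Ehrhart series. The $h^*$-polynomial is therefore
$\sum x^{|u|}$, summed over the parts. Hence the filtration has degree at most
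$\delta(P)$, and Lemma \ref{cells} applies.
\end{proof}

\noindent{\sf Proof of Theorem \ref{half}.}
We check that $c$ is admissible for $\Lambda(P)$. Let $\la$ have degree $n>qc$. If
$q=1$, then $D_\la$ is nonempty because $n>\nu(P)$. If $q\geq2$, then
$$n-\delta(P)\geq qc+1-(2c-1)=(q-2)c+2\geq q,$$
so $D_\la$ is $(q-2)$-connected by Lemma \ref{ehrhart}. Since $\Lambda(cP)$ is the
diagonal $\Lambda(P)_c$, the result follows from Theorem \ref{main} and Proposition
\ref{criterion}. \hfill$\Box$

\medskip
\noindent{\sf Proof of Theorem \ref{polytopes}.}
Consider the semigroup
$$\Lambda=\{(n_1,\ldots,n_r,x)\in\NN^r\times\ZZ^d\mid x\in n_1P_1+\cdots+n_rP_r\},$$
graded by $(n_1,\ldots,n_r)$. Its diagonal for $\gamma=(c_1,\ldots,c_r)$ is
$\Lambda(c_1P_1+\cdots+c_rP_r)$. So it suffices to show that $(d-1,\ldots,d-1)$ is
admissible for $\Lambda$. Let $\deg_i\la>q(d-1)$.

Graded by total degree, $\Lambda$ is the semigroup $\Lambda(C)$ of the Cayley
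polytope
$$C=\conv\big(\{e_1\}\times P_1\cup\cdots\cup\{e_r\}\times P_r\big),$$
and $\A$ is the set of lattice points of $C$. We have $\dim C\leq d+r-1$. A lattice
point in the relative interior of $nC$ has its first $r$ coordinates positive, so
it can exist only for $n\geq r$. By Ehrhart reciprocity,
$\delta(C)\leq\dim C+1-r\leq d$.

Suppose that $q\geq2$. Since $d\geq3$,
$$|\la|-\delta(C)\geq q(d-1)+1-d=(q-1)(d-1)\geq q .$$
Thus $D_\la$ is $(q-2)$-connected by Lemma \ref{ehrhart}.

Suppose that $q=1$, so $\deg_i\la\geq d$. We must find $a\in\A$ with $a\leq\la$, and
we adapt the argument of \cite{EW}. Triangulate $C$ using all its lattice points as
vertices. Write $\la=\sum_{a\in\sigma}t_a\,a$, where $\sigma$ is a simplex of the
triangulation and all $t_a>0$. If some $t_a\geq1$, then $a\leq\la$. So assume that
all $t_a<1$.

Let $p_j=|\sigma\cap\A_j|$. No $p_j$ equals $1$, because
$\deg_j\la=\sum_{a\in\sigma\cap\A_j}t_a$ is an integer. The elements of $\sigma$ are
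linearly independent, and differences within each $\A_j$ lie in $\{0\}\times\RR^d$.
Hence
$$\sum_{j:\,p_j>0}(p_j-1)\leq d .$$
On the other hand $p_i>\deg_i\la\geq d$. It follows that $\sigma\subseteq\A_i$, that
$|\sigma|=d+1$, and that $\deg_i\la=d$. But then
$$\sum_{a\in\sigma}(1-t_a)\,a=\Big(\sum_{a\in\sigma}a\Big)-\la$$
is a lattice point of degree $e_i$ in the relative interior of $\conv(\sigma)$. This
contradicts the choice of the triangulation. \hfill$\Box$

\medskip

Two familiar simplices show that the bounds are exact.

\begin{ex}\label{ex1}
Let $d\geq3$ and $P=\conv(0,e_1,\ldots,e_{d-1},v)$, where $v=(1,\ldots,1,d)$. Suppose
that $x\in nP$ is a lattice point with last coordinate $1$. In its expression by the
vertices, $v$ has coefficient $1/d$, so each $e_i$ has coefficient at least $1-1/d$.
Therefore $n\geq d-2+2/d$, that is, $n\geq d-1$. Conversely, $(1,\ldots,1)$ lies in
$nP$ for all $n\geq d-1$.

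The last coordinate is nonnegative on $P$. So for $1\leq c\leq d-2$ the point
$(1,\ldots,1)$ is not a sum of lattice points of $cP$, and $cP$ is not even normal.
Thus $d-1$ cannot be lowered in Theorem \ref{polytopes}.
\end{ex}

\begin{ex}\label{ex2}
Let $P=\conv(e_1,\ldots,e_d,-e_1-\cdots-e_d)$. This polytope is normal, it has
$\delta(P)=d$, and
$$k[\Lambda(P)]\cong k[x_0,\ldots,x_d,y]/(y^{d+1}-x_0\cdots x_d).$$
If $2c\leq d$, the defining ideal is zero in degrees $c$ and $2c$. Then
$k[\Lambda(cP)]$ is a proper quotient of the $c$-th Veronese subring of the polynomial
ring, with the same generators and the same quadratic relations. It is therefore not
Koszul. Thus the condition $2c>\delta(P)$ in Theorem \ref{half} cannot be weakened.
The case $d=2$, $c=1$ shows that Theorem \ref{polytopes} needs $d\geq3$.
\end{ex}

The usual way to prove that a polytope is Koszul is to find a regular unimodular flag
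triangulation. Theorem \ref{polytopes} cannot be obtained in this way: there are
lattice tetrahedra $P$ for which $2P$ has no unimodular triangulation at all
\cite{KS}.

\section{Some open problems}\label{problems}

We close with three questions that the results above leave unanswered.

\begin{enumerate}
\item[(1)] Let $r=1$, and suppose that $\A$ generates $\Lambda$. Over a field, every
$c$ greater than half the regularity of $k[\Lambda]$ is admissible. The homotopical
bound in Corollary \ref{diagonal} uses the degree of a filtration instead, and this
may be larger.

\noindent{\sf Question:} Suppose that $2c$ exceeds the regularity of $k[\Lambda]$ for
every field $k$. Is $\Lambda_c$ homotopically Cohen-Macaulay?

By Theorem \ref{half} the answer is yes for the semigroup of a normal polytope.
\smallskip

\item[(2)] The proof of Theorem \ref{main} determines homotopy types without
producing a shelling.

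\noindent{\sf Question:} For a lattice polytope $P$ of dimension $d\geq3$, are the
intervals of $\Lambda((d-1)P)$ shellable? Does the toric ideal of $(d-1)P$ have a
quadratic Gr\"obner basis?
\smallskip

\item[(3)] The questions of Oda and B\o gvad (see \cite{Br}) lead to the expectation
that smooth lattice polytopes are Koszul without any dilation. Herzog and Hibi
\cite{HH} ask the same for base polytopes of polymatroids; see \cite{La} for recent
developments. Theorem \ref{main} with $r=1$ cannot reach these cases, since $c=1$ is
admissible over $k$ only when the toric ideal has a linear resolution.

\noindent{\sf Question:} Is there a homotopically Cohen-Macaulay semigroup that can
take the place of $\NN^\A$ in Section \ref{proofs} for these polytopes?
\end{enumerate}

\end{document}
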